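\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\E}{\bb E}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Poi}{Poi}

\title[Sharp mixing of the noisy voter model]{Optimal rates, exact thermalization and cut-off profiles for the noisy voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the noisy voter model on the complete graph with $n$ vertices and noise intensities $a,b$. Aljovin, Jara and Xiang showed that its density of particles is within $\mc O(n^{-1/2})$ of a Wright-Fisher diffusion in Kantorovich distance. We prove that the true order is $1/n$: the distance at time $nt$ is at most a universal constant times $\sqrt{1+a+b}\,\min\{1/n,\sqrt t\}$, and none of these factors can be improved. We replace their asymptotic thermalization profile by an identity valid for every $n$, every time and every initial condition. We also find the thermalization profile in total variation, which has a Gaussian, a Poisson and a Gumbel regime. Finally, we prove their conjecture that diverging noise produces cut-off with a Gaussian profile. We do so for every rate of divergence, and we characterize the initial conditions from which cut-off occurs.
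\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
On the complete graph with $n$ vertices, the noisy voter model loses the memory of its initial state in two stages. The positions of the particles are forgotten after a time of order $\log n$, which is called \emph{thermalization}. Their number is forgotten after a time of order $n$. Aljovin, Jara and Xiang \cite{AJX} quantified both stages in Kantorovich distance. They proved that the density of particles at time $nt$ is within $C(a,b)\min\{1,t^{1/4}\}/\sqrt n$ of a Wright-Fisher diffusion \cite[Theorem 3.1]{AJX}. They also found the limiting profile of thermalization for initial densities $m$ with $m(1-m)\geq n^{-\alpha}$, $\alpha<1/3$ \cite[Theorem 4.1]{AJX}.

We obtain the sharp form of both results. The distance to the diffusion is of order $\min\{1/n,\sqrt t\}$ (Theorem \ref{t:qclt}). The thermalization distance is an explicit exponential function of time, with no error term and no restriction on the initial condition (Theorem \ref{t:exact}).

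We then turn to total variation. We describe thermalization from every sequence of initial conditions (Theorem \ref{t:therm}). When the noise diverges with $n$, we compute the distance to equilibrium uniformly in the time and in the initial condition (Theorem \ref{t:gauss}). This settles the conjecture in \cite[Section 1.3]{AJX}.

\subsection{Noisy voter model}
In this model, due to Granovsky and Madras \cite{GM}, individuals copy each other's opinions and also change opinion spontaneously. On the complete graph, the number of individuals holding a given opinion is the Moran model with mutation, and its invariant law is that of a P\'olya urn. Goldstein and Reinert \cite{GR} proved that this law, rescaled, is at Kantorovich distance of order $1/n$ from a Beta law. For fixed $a,b$, this is the case $t=\infty$ of Theorem \ref{t:qclt}. Out of equilibrium, bounds for smooth test functions appear in \cite{GGP,Kas}. For Lipschitz test functions, the best bound we know of is the one in \cite{AJX}.

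\subsection{Mixing properties}
When $a$ and $b$ are proportional to $n$, worst-case cut-off follows from the work of Cox, Peres and Steif \cite{CPS}. In that regime, Corujo \cite{Cor} proved cut-off for the number of particles started from consensus, and obtained a Gaussian total variation profile when the voter interaction is switched off. See \cite{BBL} for cut-off of general density dependent processes. Caddeo and Lubetzky \cite{CL} found how the cut-off time depends on the initial condition on graphs of subexponential growth, a class that excludes the complete graph.

It was conjectured in \cite{AJX} that noise intensities $ar_n$, $br_n$ with $1\ll r_n\ll n$ lead to cut-off with a Gaussian profile. Total variation versions of the results for fixed noise were announced, without proof, in \cite[Remark 2.1]{AJX}. The regimes that we find for thermalization parallel those of the Bernoulli-Laplace urn, whose cut-off time was found by Lacoin and Leblond \cite{LL} and whose profiles were found by Olesker-Taylor and Schmid \cite{OS}.

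\subsection{Main ideas}
As in \cite{AJX}, we compare the density with the diffusion by the semigroup form of Stein's method \cite{Bar}. To reach the order $1/n$ we use the smoothing effect of the Wright-Fisher semigroup, which we extract from its representation as a mixture of Bernstein polynomials \cite{EG}. The smoothing degenerates at the boundary, and we compensate with a bound on the time that the chain spends there. Measuring smoothness by the variance still to be accumulated is an idea familiar from Bolthausen's work on martingales \cite{Bol}.

The exact formula for thermalization comes from pairing discrepancies, as is usual for the Bernoulli-Laplace urn. In total variation we condition on the whole trajectory of the number of particles. The number of particles on initially occupied sites then becomes a sum of independent Bernoulli variables, by a real-rootedness argument in the spirit of \cite{BBrL,VM}, and only two moments remain to be computed. Unimodality of birth-and-death kernels (see \cite{DLP}) upgrades weak convergence of the number of particles to convergence of total variation distances.

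\section{Notation and results}

\subsection{The noisy voter model}
Let $n\geq2$, $a,b>0$, $\Lambda_n:=\{1,\dots,n\}$ and $\Omega_n:=\{0,1\}^{\Lambda_n}$. Put $X(\eta):=\sum_x\eta_x$ and $M:=X/n$, and let $\eta^x$ be $\eta$ flipped at $x$. The noisy voter model $(\eta(t);t\geq0)$ has generator
\[
L_nf(\eta):=\frac1n\sum_{x\in\Lambda_n}c_x(\eta)\big(f(\eta^x)-f(\eta)\big),\qquad
c_x:=(1-\eta_x)(a+X)+\eta_x(b+n-X).
\]
Its semigroup is $P_t$ and its carr\'e du champ is $\Gamma_nf:=L_nf^2-2fL_nf$. Its reversible measure $\mu$ is obtained by drawing $x_\infty\sim\Beta(a,b)$ and then occupying the sites independently with probability $x_\infty$. We write $X_t:=X(\eta(t))$, and similarly for other observables. The process $X_t$ is a birth-and-death chain. We call $\nu_t$ its law at time $t$ and $\pi$ its invariant law.

Throughout,
\[
\theta:=a+b,\qquad p:=a/\theta,\qquad q:=b/\theta,\qquad \kappa:=1+\theta/n,
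\]
and, for $x\in[0,1]$,
\[
\varphi(x):=x(1-x),\quad F(x):=a-\theta x,\quad H(x):=a(1-x)+bx,\quad G:=2\varphi+H/n.
\]
The initial condition is called $\sigma$. We attach to it
\[
A:=\{x;\sigma_x=1\},\qquad k:=X(\sigma),\qquad m:=k/n,\qquad w:=nm(1-m),
\]
the uniform law $u(\sigma)$ on $\{X=k\}$, and the observables
\[
Y(\eta):=\sum_{x\in A}\eta_x,\qquad Z(\eta):=Y-mX=\sum_x(\sigma_x-m)\eta_x.
\]

Since $L_n\eta_x=(a+X)/n-\kappa\eta_x$ and $c_x\leq n\kappa$, we have
\[
L_nM=F(M)/n,\qquad \Gamma_nM=G(M)/n,\qquad L_nZ=-\kappa Z,\qquad \Gamma_nZ\leq\kappa w.
\]
If $L_nf+\lambda f$ is constant, Dynkin's formula gives
\begin{equation}\label{varf}
\Var f(\eta(t))=\int_0^te^{-2\lambda(t-r)}\,\E[\Gamma_nf(\eta(r))]\,dr.
\end{equation}
As $G\leq\kappa$, we obtain
\begin{align}
\E M_t-p&=(m-p)e^{-\theta t/n},&\Var M_t&\leq\frac{\kappa}{2\theta}\big(1-e^{-2\theta t/n}\big),\label{momM}\\
\E Z_t&=we^{-\kappa t},&\Var Z_t&\leq w/2.\label{momZ}
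\end{align}

The Wright-Fisher diffusion $(x_t(m);t\geq0)$ starts at $m$ and has generator $\mc Af:=\varphi f''+Ff'$. Its semigroup is $T_t=T_t^{a,b}$.

\subsection{The Kantorovich and total variation distances}
The Kantorovich distance $d_K$ between two laws is the supremum of the difference of their integrals over $1$-Lipschitz functions. Equivalently, it is the least expected distance under a coupling. On $\Omega_n$ we use the unnormalized Hamming distance $\bb H(\eta,\eta'):=\sum_x|\eta_x-\eta_x'|$. Total variation is normalized to be at most $1$, and $\Phi$ is the standard normal distribution function.

We use two reductions. First, between exchangeable laws on $\Omega_n$, both distances equal the corresponding distances between the laws of $X$. To see this, couple the numbers of particles and fill the sites in a common uniform order. Second, $\sigma P_t$, $u(\sigma)P_t$ and $\mu$ are uniform on the level sets of $(X,Y)$, so their total variation distances are those between the laws of $(X,Y)$.

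The laws $u(\sigma)P_t$ and $\mu$ are exchangeable, with $X$-marginals $\nu_t$ and $\pi$. Under an exchangeable law, given $X=\ell$, the variable $Y$ is hypergeometric with mean $m\ell$ and variance
\[
v(\ell):=\varphi(m)\frac{\ell(n-\ell)}{n-1}.
\]

\subsection{Mixing times and sharp convergence}
We list here the consequences of our theorems for convergence to equilibrium. They are proved in Section \ref{s:cor}. In asymptotic statements, the dependence of $\sigma,m,w,\dots$ on $n$ is usually omitted.

\begin{corollary}\label{c:fixed}
There is a universal constant $C$ such that, for all $a,b,n,t,\sigma$,
\[
\Big|\frac1nd_K(\sigma P_{nt},\mu)-d_K(x_t(m),x_\infty)\Big|\leq\frac{C\sqrt{1+a+b}}n+\frac12e^{-nt}.
\]
If $a,b,t>0$ are fixed and $m\to m_0\in[0,1]$, then
\[
\tv{\sigma P_{nt}-\mu}\to\tv{\Law(x_t(m_0))-\Beta(a,b)}.
\]
\end{corollary}

In the next two statements $p\in(0,1)$ is fixed and $\theta=\theta_n\to\infty$ at an arbitrary rate. We do not treat the regimes in which $p$ tends to $0$ or $1$.

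\begin{corollary}[Gaussian profile]\label{c:conj}
For $\tau\in\bb R$, let $t_n:=\frac n\theta\big(\frac12\log\frac{n\theta}{n+\theta}+\tau\big)$. Then
\[
\lim_{n\to\infty}\max_{\sigma\in\Omega_n}\tv{\sigma P_{t_n}-\mu}=2\Phi\Big(\frac{\max\{p,q\}}{2\sqrt{pq}}e^{-\tau}\Big)-1.
\]
If moreover $\theta=o(n)$ and $m\to m_0$, then
\[
\tv{\sigma P_{t_n}-\mu}\to2\Phi\Big(\frac{|m_0-p|}{2\sqrt{pq}}e^{-\tau}\Big)-1,\qquad
\frac{\sqrt\theta}{n}d_K(\sigma P_{t_n},\mu)\to|m_0-p|e^{-\tau}.
\]
\end{corollary}

For intensities $ar_n,br_n$ with $1\ll r_n\ll n$, this is cut-off at time $\frac{n}{2(a+b)r_n}\log r_n$ with window $\frac n{(a+b)r_n}$. The conjecture in \cite{AJX} is printed with $r_n/n$ in place of $n/r_n$. We read this as a misprint, since by \eqref{momM} the density relaxes on the time scale $n/\theta$.

We say that there is \emph{cut-off from $(\sigma^n)$} if the times at which $\tv{\sigma^nP_t-\mu}$ crosses any two levels in $(0,1)$ have a ratio tending to $1$.

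\begin{corollary}\label{c:crit}
There is cut-off from $(\sigma^n)$ if and only if
\[
\theta\big(M(\sigma^n)-p\big)^2+\frac{\theta\log n}{n}\to\infty.
\]
\end{corollary}

\section{The convergence of the density of particles}

In this section $C$ denotes universal constants, which do not depend on $a$ or $b$.

\subsection{The optimal rate}

\begin{theorem}\label{t:qclt}
For all $a,b>0$, $n\geq2$, $t\geq0$ and $\sigma\in\Omega_n$,
\begin{equation}\label{upper}
d_K\big(M_{nt},x_t(m)\big)\leq C\sqrt{1+a+b}\,\min\Big\{\frac1n,\sqrt t\Big\}.
\end{equation}
This bound is optimal in the following senses.
\begin{itemize}
\item[a)] Given $a,b,m_*>0$, there is $c>0$ such that the left-hand side is at least $c\min\{1/n,\sqrt t\}$ for all $n$, all $t$ and all $\sigma$ with $m(1-m)\geq m_*$.
\item[b)] There is a universal $c>0$ such that, if $1\leq a=b\leq n$, the limit of the left-hand side as $t\to\infty$ is at least $c\sqrt a/n$.
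\end{itemize}
\end{theorem}

The proof of \eqref{upper} relies on Lemmas \ref{l:disc}, \ref{l:reg} and \ref{l:apriori} below. Parts a) and b) are proved in Section \ref{s:lower}. Let $\hM_r:=M_{nr}$ and let $\mc A_n$ be the generator of $\hM$. Define
\[
V_s(x):=n^{-2}+s\varphi(x)+s^2,\qquad t_0:=\frac1{1+\theta}.
\]

\begin{proof}[Proof of \eqref{upper}]
The variables $\hM_t$ and $x_t(m)$ have the same mean, and their variances are at most $\kappa t$. Hence their distance is at most $2\sqrt{(1+\theta)t}$. It remains to prove the bound $C\sqrt{1+\theta}/n$.

Take a $1$-Lipschitz function, extend it to $\bb R$ and convolve it with $\mc N(0,n^{-2})$. This changes it by at most $1/n$, and the result satisfies
\begin{equation}\label{adm}
\|f^{(j)}\|_\infty\leq Cn^{j-1},\qquad j=1,\dots,4.
\end{equation}
The Bernstein polynomials of such an $f$ converge to it uniformly on $[0,1]$ and satisfy the same bounds there. It is therefore enough to consider a polynomial $f$ satisfying \eqref{adm} on $[0,1]$.

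Let $g_s:=T_sf$. By Dynkin's formula,
\begin{equation}\label{duh}
\E f(\hM_t)-\E f(x_t(m))=\int_0^t\E\big[(\mc A_n-\mc A)g_{t-r}(\hM_r)\big]dr.
\end{equation}
If $|y-x|\leq1/n$, then $V_s(y)\geq V_s(x)-s/n\geq V_s(x)/2$. Thus Lemmas \ref{l:disc} and \ref{l:reg} give, for $s\leq1$,
\[
|(\mc A_n-\mc A)g_s|\leq\frac CnHV_s^{-1/2}+\frac C{n^2}\varphi V_s^{-3/2}.
\]
By Lemma \ref{l:apriori}, the absolute value of \eqref{duh} is at most $C\sqrt{1+\theta}/n$ whenever $t\leq t_0$.

Suppose that $t>t_0$ and $\theta\leq1$. By the Markov property, the part $r\geq t-t_0$ of the integral obeys the same bound. In the remaining part $t-r\geq1/2$, and the same two lemmas bound the integrand by $Ce^{-2(t-r)}/n$. This proves \eqref{upper} for $\theta\leq1$.

Suppose now that $\theta>1$, and let $\mc E(t):=\max_\sigma d_K(\hM_t,x_t(m))$. By \eqref{comm} below, $T_s$ contracts Lipschitz constants by a factor $e^{-\theta s}$. Compare both processes with the one that follows $\hM$ up to time $t$ and the diffusion afterwards. This gives
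\[
\mc E(t+t_0)\leq\mc E(t_0)+e^{-\theta t_0}\mc E(t).
\]
Since $\theta t_0\geq1/2$, we get $\sup_t\mc E(t)\leq C\sup_{t\leq t_0}\mc E(t)$.
\end{proof}

\subsection{The discrete approximation}

\begin{lemma}\label{l:disc}
For $g\in\mc C^4([0,1])$ and $x\in\{0,\frac1n,\dots,1\}$,
\[
|(\mc A_n-\mc A)g(x)|\leq\frac{H(x)}{2n}\sup|g''(y)|+\frac{\varphi(x)}{12n^2}\sup|g^{(4)}(y)|,
\]
where the suprema run over $y\in[0,1]$ with $|y-x|\leq1/n$.
\end{lemma}

\begin{proof}
Writing $\nabla^\pm g(x):=g(x\pm\frac1n)-g(x)$, we have
\[
\mc A_ng=n^2\varphi\,(\nabla^+g+\nabla^-g)+na(1-x)\nabla^+g+nbx\nabla^-g.
\]
Apply Taylor's formula with a fourth order remainder to the first term, and with a second order remainder to the other two.
\end{proof}

\subsection{Regularity of the Wright-Fisher semigroup}
The operator $\mc A$ does not raise the degree of a polynomial. Differentiating the equation $\partial_sT_sf=\mc AT_sf$, as in \cite[Lemma 3.3]{AJX}, gives for polynomials $f$
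\begin{equation}\label{comm}
(T_s^{a,b}f)^{(j)}=e^{-j(\theta+j-1)s}\,T_s^{a+j,b+j}f^{(j)}.
\end{equation}
We also need the classical form of the transition function \cite[Theorem 1.1]{EG}. Let $(D_s;s>0)$ be the pure death process that comes down from infinity and jumps from $d$ to $d-1$ at rate $d(d-1+\alpha+\beta)$. Then, for $\alpha,\beta,s>0$,
\begin{equation}\label{griff}
T_s^{\alpha,\beta}h(x)=\sum_{d\geq0}\bb P(D_s=d)\sum_{\ell=0}^d\binom d\ell x^\ell(1-x)^{d-\ell}\,\E h(\mathsf B_{\ell,d}),
\end{equation}
where $\mathsf B_{\ell,d}\sim\Beta(\alpha+\ell,\beta+d-\ell)$.

\begin{lemma}\label{l:reg}
Let $f$ be a polynomial satisfying \eqref{adm}, let $g_s:=T_sf$ and let $j\in\{2,4\}$. Then
\[
|g_s^{(j)}(x)|\leq CV_s(x)^{-(j-1)/2}\quad\text{for }s\leq1,\qquad\quad
\|g_s^{(j)}\|_\infty\leq Ce^{-2s}\quad\text{for }s\geq\tfrac12.
\]
\end{lemma}

\begin{proof}
By \eqref{comm} and \eqref{griff}, $g_s'=\sum_d\bb P(D_s=d)B_d$. Here the death rates are $d(d+1+\theta)$, and
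\[
B_d(x)=\sum_{\ell=0}^d\gamma_{\ell,d}\binom d\ell x^\ell(1-x)^{d-\ell}\qquad\text{with }|\gamma_{\ell,d}|\leq C.
\]
Fix $d\geq1$ and $x\in[0,1]$, and let $\zeta\in\bb C$ have modulus $R:=\max\{1/d,\sqrt{\varphi(x)/d}\}$. For $x>0$,
\[
|x+\zeta|\leq\frac{|x+\zeta|^2+x^2}{2x}=x+\operatorname{Re}\zeta+\frac{R^2}{2x},
\]
and there is a similar bound for $|1-x-\zeta|$. Together with the triangle inequality, these give
\[
|x+\zeta|+|1-x-\zeta|\leq1+\min\Big\{2R,\frac{R^2}{2\varphi(x)}\Big\}\leq1+\frac2d.
\]
Hence $|B_d(x+\zeta)|\leq Ce^2$. As $2R^2\geq(s^2+s\varphi(x))(1+sd)^{-2}$, Cauchy's estimate yields
\[
|B_d^{(j-1)}(x)|\leq CR^{1-j}\leq C(1+sd)^3\big(s^2+s\varphi(x)\big)^{-(j-1)/2}.
\]

The time that $D$ needs to go below $d$ is a sum of independent exponential variables with rates at least $\ell(\ell+1)$, $\ell\geq d$. Use the exponential Markov inequality with parameter $d^2/2$, and the bound $(1-y)^{-1}\leq e^{2y}$ for $0\leq y\leq1/2$. We get
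\[
\bb P(D_s\geq d)\leq\exp\Big\{-\frac{sd^2}2+\sum_{\ell\geq d}\frac{d^2}{\ell(\ell+1)}\Big\}=e^{d-sd^2/2},
\]
which is at most $e^{-d}$ for $d\geq4/s$. So the series for $g_s'$ can be differentiated term by term, and $\E(1+sD_s)^3\leq C$ for $s\leq1$. It follows that $|g_s^{(j)}|\leq C(s^2+s\varphi)^{-(j-1)/2}$ for $s\leq1$.

On the other hand, $|g_s^{(j)}|\leq Cn^{j-1}$ by \eqref{comm} and \eqref{adm}. The minimum of these two bounds gives the first claim. The second claim follows from the first at $s=1/2$ and from \eqref{comm}.
\end{proof}

\subsection{\emph{A priori} estimates}
The first estimate says that the noise pushes the chain away from the boundary.

\begin{lemma}\label{l:laplace}
For every $\sigma$, every $r\leq1/\theta$ and every $z\in[0,1]$,
\[
\E\big[(1-z)^{X_{nr}}\big]\leq(1+nzr/2)^{-a}.
\]
\end{lemma}

\begin{proof}
With $y:=1-z$,
\[
nL_ny^X=zy^{X-1}\big[bX+zX(n-X)-ay(n-X)\big]\leq zy^{X-1}\big[(\theta+nz)X-any\big].
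\]
Therefore $K(r,z):=\E[(1-z)^{X_{nr}}]$ satisfies
\[
\partial_rK\leq-z(\theta+nz)\partial_zK-anzK.
\]
Let $\bar s:=(1-e^{-\theta s})/\theta$ and $z_s:=ze^{-\theta s}/(1+nz\bar s)$, so that $\dot z_s=-z_s(\theta+nz_s)$. Then $\frac d{ds}K(r-s,z_s)\geq anz_sK(r-s,z_s)$. Since $K\leq1$,
\[
K(r,z)\leq\exp\Big\{-an\int_0^rz_s\,ds\Big\}=(1+nz\bar r)^{-a}.
\]
Finally, $\bar r\geq r/2$ when $\theta r\leq1$.
\end{proof}

\begin{lemma}\label{l:apriori}
For every $\sigma$ and every $t\leq t_0$, the quantities
\[
I:=\int_0^t\E\big[(HV_{t-r}^{-1/2})(\hM_r)\big]dr,\qquad J:=\int_0^t\E\big[(\varphi V_{t-r}^{-3/2})(\hM_r)\big]dr
\]
satisfy $I\leq C\sqrt{1+\theta}$ and $J\leq Cn\sqrt{1+\theta}$.
\end{lemma}

\begin{proof}
Write $s:=t-r$. Exchanging particles and holes, it is enough to bound the contribution of $\{\hM_r\leq1/2\}$ to $I$. For $x\leq1/2$ we have $V_s(x)\geq\frac s2(x+\frac1n+s)$, so
\[
H(x)V_s(x)^{-1/2}\leq\sqrt{2/s}\,\Big(b+a\big(x+\tfrac1n+s\big)^{-1/2}\Big).
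\]
The term with $b$ contributes at most $Cb\sqrt{t_0}\leq C\sqrt{1+\theta}$.

For the other term, note that $e^{-ys}(1-y/n)^{nx}\geq e^{-1}$ when $0\leq y\leq\frac12(x+\frac1n+s)^{-1}$. Hence
\[
\big(x+\tfrac1n+s\big)^{-1/2}\leq C\int_0^ny^{-1/2}e^{-ys}(1-y/n)^{nx}dy,
\]
and Lemma \ref{l:laplace} gives
\begin{equation}\label{neg}
\E\big[(\hM_r+\tfrac1n+s)^{-1/2}\big]\leq C\int_0^\infty y^{-1/2}e^{-ys}(1+yr/2)^{-a}dy.
\end{equation}
If $a\geq1$, then $(1+yr/2)^a\geq1+ayr/2$ and \eqref{neg} is at most $C(ar)^{-1/2}$. The contribution to $I$ is at most
\[
C\sqrt a\int_0^t\frac{dr}{\sqrt{r(t-r)}}\leq C\sqrt a.
\]
If $a<1$, then $(1+yr/2)^a\geq(yr/2)^{a/4}$ and \eqref{neg} is at most $Cr^{-a/4}s^{a/4-1/2}$. The contribution to $I$ is at most
\[
Ca\int_0^tr^{-a/4}(t-r)^{a/4-1}dr=\frac{C\pi a}{\sin(\pi a/4)}\leq C.
\]
This proves the bound on $I$.

Next, $\mc A_n\varphi=(1-2x)F-G\leq H$. By the convexity of $y\mapsto y^{-1/2}$,
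\[
(\mc A_n-\partial_s)V_s^{-1/2}\geq\tfrac12V_s^{-3/2}(\partial_s-\mc A_n)V_s\geq\tfrac12V_s^{-3/2}(\varphi-sH).
\]
Apply Dynkin's formula to $V_{t-r}(\hM_r)^{-1/2}$, which takes values in $[0,n]$, and use $s/V_s\leq n/2$. The result is $J\leq2n+nI/2$.
\end{proof}

\subsection{The lower bounds}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{t:qclt} a)]
Since $\mc A\varphi=H-2(1+\theta)\varphi$, at all times
\[
\E\varphi(x_t(m))\geq\varphi_*:=\min\Big\{m_*,\frac{\min\{a,b\}}{2(1+\theta)}\Big\}.
\]
Fix $t>0$, and let $N$ be the least multiple of $n$ with $N\geq\max\{t^{-1/2},\theta/\varphi_*\}$. Put $\omega:=2\pi N$ and $\psi(x):=1-\cos\omega x$. The function $\psi$ is $\omega$-Lipschitz and vanishes at every possible value of $M$. Moreover,
\[
\mc A\psi=\omega^2\varphi(1-\psi)+\omega F\sin\omega x\geq\omega^2\big(\varphi-\tfrac12\varphi_*-\tfrac14\psi\big).
\]
So $y(r):=\E\psi(x_r(m))$ satisfies $y'\geq\omega^2(\varphi_*/2-y/4)$. This gives
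\[
y(t)\geq2\varphi_*(1-e^{-\omega^2t/4})\geq\varphi_*,
\]
and the distance is at least $\varphi_*/\omega$. To conclude, note that $N\leq(2+\theta/\varphi_*)\max\{n,t^{-1/2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qclt} b)]
As $t\to\infty$ the distance tends to $d_K(M_\infty,x_\infty)$, where $nM_\infty$ is binomial with parameters $(n,x_\infty)$ given $x_\infty$. Take $f(x):=|x-\frac12|$. By Jensen's inequality,
\[
\Delta(x):=\E[f(M_\infty)\,|\,x_\infty=x]-f(x)\geq0.
\]
Also $\Delta(x)\geq\E[|M_\infty-x|\,|\,x_\infty=x]-2f(x)$. Hence, for a small universal $c_0>0$, we have $\Delta\geq c_0/\sqrt n$ on the interval $\{f\leq c_0/\sqrt n\}$. If $1\leq a\leq n$, the $\Beta(a,a)$ density is at least a universal multiple of $\sqrt a$ on this interval. Therefore $\E\Delta(x_\infty)\geq c\sqrt a/n$.
\end{proof}

\section{Thermalization}

\begin{theorem}\label{t:exact}
For all $a,b>0$, $n\geq2$, $t\geq0$, $\sigma\in\Omega_n$ and every law $\chi$ supported on $\{X=X(\sigma)\}$,
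\[
d_K(\sigma P_t,\chi P_t)=e^{-\kappa t}\int\bb H(\sigma,\eta)\,\chi(d\eta).
\]
In particular,
\begin{equation}\label{exact}
d_K\big(\sigma P_t,u(\sigma)P_t\big)=2nm(1-m)\,e^{-(1+\frac{a+b}n)t}.
\end{equation}
Moreover, $\tv{\sigma P_t-u(\sigma)P_t}\leq we^{-\kappa t}$.
\end{theorem}

At $t_n=\frac12\log n+\log m(1-m)+\tau$, identity \eqref{exact} reads $n^{-1/2}d_K=2e^{-\tau}e^{-\theta t_n/n}$. Thus \cite[Theorem 4.1]{AJX} holds, with error $\mc O(\log n/n)$, uniformly over all $\sigma$ for which $t_n\geq0$.

In total variation the thermalization time is different: it is $\log\min\{w,\sqrt n\}$ instead of $\log(w/\sqrt n)$.

\begin{theorem}\label{t:therm}
Fix $a,b>0$ and $\tau\in\bb R$. For a sequence of initial conditions, let $d_n(t):=\tv{\sigma P_t-u(\sigma)P_t}$.
\begin{itemize}
\item[a)] If $w/\sqrt n\to\infty$, then $d_n(\frac12\log n+\tau)\to2\Phi(e^{-\tau}/2)-1$.
\item[b)] If $w\to\infty$ and $w/\sqrt n\to\gamma\in[0,\infty)$, then
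\[
d_n(\log w+\tau)\to\tv{\Poi(\gamma^2+e^{-\tau})-\Poi(\gamma^2)}.
\]
For $\gamma=0$ the limit is $1-\exp\{-e^{-\tau}\}$.
\item[c)] If $\min\{k,n-k\}=k_0$ is constant, then $d_n(t)\to1-(1-e^{-t})^{k_0}$ for every $t>0$.
\end{itemize}
\end{theorem}

Every sequence of initial conditions has a subsequence of one of these three types.

\subsection{Proof of Theorem \ref{t:exact}}
Suppose that $X(\eta)=X(\eta')$. Choose an involution $\iota$ of $\Lambda_n$ that fixes the sites where $\eta$ and $\eta'$ agree, and matches $\{x;\eta_x>\eta_x'\}$ with $\{x;\eta_x<\eta'_x\}$. Then $\eta'_{\iota(x)}=\eta_x$ and $c_{\iota(x)}(\eta')=c_x(\eta)$. Let $(\eta,\eta')$ jump to $(\eta^x,(\eta')^{\iota(x)})$ at rate $c_x(\eta)/n$. This defines a coupling of two copies of the model in which the numbers of particles stay equal.

A jump with $\iota(x)=x$ does not change $\bb H$, and any other jump lowers it by $2$. There are $\bb H/2$ matched pairs, and each one jumps at total rate
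\[
\frac{(a+X)+(b+n-X)}n=\kappa.
\]
So the expectation of $\bb H$ decays exactly like $e^{-\kappa t}$, which proves the upper bound.

For the lower bound use the $1$-Lipschitz function $f:=\bb H(\sigma,\cdot)=k+(1-2m)X-2Z$. The law of $X_t$ is the same from $\sigma$ and from $\chi$, and $L_nZ=-\kappa Z$. Hence
\[
\int f\,d(\chi P_t)-\int f\,d(\sigma P_t)=e^{-\kappa t}\Big(\int f\,d\chi-f(\sigma)\Big)=e^{-\kappa t}\int f\,d\chi.
\]
For $\chi=u(\sigma)$ the last integral equals $2w$. Finally, the coupled copies are at distance at least $2$ whenever they differ, which gives the bound in total variation. \qed

\subsection{Conditioning on the number of particles}
Assume that $0<k<n$, and let $\mc F$ be generated by the trajectory $(X_t;t\geq0)$. Given $\mc F$, each downward jump removes a uniformly chosen particle, and each upward jump fills a uniformly chosen empty site.

Define an $\mc F$-measurable process $\rho_t$ as follows. It starts at $1$. It is multiplied by $1-1/\ell$ at each jump of $X$ from $\ell$ to $\ell-1$, and by $1-1/(n-\ell)$ at each jump from $\ell$ to $\ell+1$. By a \emph{Bernoulli sum} we mean a finite sum of independent Bernoulli variables, with parameters in $[0,1]$.

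\begin{lemma}\label{l:cond}
Hypergeometric variables are Bernoulli sums. Given $\mc F$, the variable $Y_t$ is also a Bernoulli sum, and
\[
\E[Y_t|\mc F]=mX_t+w\rho_t,\qquad\big|\Var(Y_t|\mc F)-v(X_t)\big|\leq w\rho_t.
\]
\end{lemma}

\begin{proof}
Suppose that a random number $S$ among $\ell$ objects are marked, and put
\[
\Pi(y):=\E[(1+y)^Sy^{\ell-S}].
\]
This monic polynomial determines the law of $S$. The variable $S$ is a Bernoulli sum if and only if $\Pi(y)=\prod_{i=1}^\ell(y+p_i)$ with all $p_i\in[0,1]$. Deleting a uniformly chosen object replaces $\Pi$ by $\Pi'/\ell$, so by Rolle's theorem it preserves this property. Deleting sites from the full configuration proves the claim for hypergeometric variables.

For $Y_t$ we argue by induction on the jumps of $X$. At a downward jump the objects are the particles, and $S=Y$. At an upward jump they are the empty sites, and $S=k-Y$, which is a Bernoulli sum if and only if $Y$ is.

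The moment estimates hold at time $0$, because $mk+w=k$ and $v(k)=w^2/(n-1)\leq w$. Consider a jump from $\ell$ to $\ell-1$, and let $\lambda=m\ell+w\rho$ and $\mathsf v$ be the conditional mean and variance before it. Since $Y$ decreases by one with probability $Y/\ell$, the new values are
\[
\lambda'=(1-1/\ell)\lambda,\qquad \mathsf v'=(1-2/\ell)\mathsf v+\varphi(m+w\rho/\ell).
\]
The first identity gives the formula for the mean. We also have $v(\ell-1)=(1-2/\ell)v(\ell)+\varphi(m)$, and $\varphi$ is $1$-Lipschitz on $[0,1]$. So, for $\ell\geq2$,
\[
|\mathsf v'-v(\ell-1)|\leq(1-2/\ell)w\rho+w\rho/\ell=(1-1/\ell)w\rho.
\]
For $\ell=1$ we have $\mathsf v'=v(0)=0$. Upward jumps are treated in the same way, with $k-Y$, $n-\ell$ and $-w\rho$ in place of $Y$, $\ell$ and $w\rho$.
\end{proof}

\begin{lemma}\label{l:rho}
Let $n\geq6$ and $\delta:=we^{-\kappa t}$. Then $\E[w\rho_t]=\delta$ and $\Var(w\rho_t)\leq\frac32\delta e^{-t/3}$.
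\end{lemma}

\begin{proof}
The pair $(X,\rho)$ is a Markov process, and $\rho=0$ from the moment $X$ hits $\{0,n\}$. From $\ell$, the chain $X$ jumps down at rate $\ell(b+n-\ell)/n$ and up at rate $(n-\ell)(a+\ell)/n$. Thus $\rho$ has drift $-\kappa\rho$, which gives the mean. Its carr\'e du champ is
\[
\rho^2\Big(\frac{b+n-X}{nX}+\frac{a+X}{n(n-X)}\Big)\leq\kappa n\zeta,\qquad\zeta:=\frac{\rho^2}{X(n-X)},
\]
where $\zeta:=0$ if $\rho=0$.

A downward jump from $\ell$ multiplies $\zeta$ by $1-\frac n{\ell(n-\ell+1)}$, and an upward jump multiplies it by $1-\frac n{(n-\ell)(\ell+1)}$. So the drift of $\zeta$ is $-\zeta$ times
\[
\frac{b+n-\ell}{n-\ell+1}+\frac{a+\ell}{\ell+1}\geq\frac\theta n+\frac32-\frac1n\geq\kappa+\frac13.
\]
Hence $\E\zeta_r\leq(nw)^{-1}e^{-(\kappa+1/3)r}$. As in \eqref{varf},
\[
\Var\rho_t\leq\frac\kappa w\int_0^te^{-2\kappa(t-r)}e^{-(\kappa+1/3)r}dr\leq\frac{3}{2w}e^{-(\kappa+1/3)t}.\qedhere
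\]
\end{proof}

\subsection{The Gaussian approximation}
Let $U$ be uniform on $(-\frac12,\frac12)$ and independent of everything else. Given $v_*>0$, put
\[
\widehat Y:=(Y+U-mX)/\sqrt{v_*}.
\]
The pair $(X,Y)$ can be recovered from $(X,\widehat Y)$, so passing from one to the other does not change total variation distances.

\begin{lemma}\label{l:gauss}
Let $a,b,\sigma,t,v_*$ depend on $n$. Assume that $v_*\to\infty$, that $v(X_t)/v_*\to1$ in probability, and that $we^{-\kappa t}/\sqrt{v_*}\to z\in[0,\infty)$. Then
\[
\tv{\Law(X_t,\widehat Y_t)-\nu_t\otimes\mc N(z,1)}\to0.
\]
Under any sequence of exchangeable laws for which $v(X)/v_*\to1$ in probability, $\Law(X,\widehat Y)$ is at vanishing distance from $\Law(X)\otimes\mc N(0,1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:rho}, $w\rho_t/\sqrt{v_*}\to z$ in probability. By Lemma \ref{l:cond}, $Y_t$ is then, given $\mc F$, a Bernoulli sum with mean $mX_t+(z+o(1))\sqrt{v_*}$ and variance $(1+o(1))v_*$, where the errors vanish in probability. Proposition \ref{p:bern} a) shows that the conditional law of $\widehat Y_t$ approaches $\mc N(z,1)$ in total variation, in probability. Since $X_t$ is $\mc F$-measurable, the first claim follows. For the second, condition on $X$ and apply the same proposition to the hypergeometric law.
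\end{proof}

\subsection{Proof of Theorem \ref{t:therm}}
Exchanging particles and holes, we may assume that $k\leq n/2$, so that $k/2\leq w\leq k$. We have $|L_nX|\leq\theta$ and $\Gamma_nX\leq2X+\theta$. By \eqref{varf},
\begin{equation}\label{momX}
|\E X_t-k|\leq\theta t,\qquad\Var X_t\leq t(2k+2\theta t+\theta).
\end{equation}
In cases a) and b), the time $t$ under consideration tends to infinity and is at most $\log k+\tau$ for large $n$. Therefore $X_t/k\to1$ and $(n-X_t)/(n-k)\to1$ in probability.

\emph{Case a).} Take $v_*:=w^2/n$. Lemma \ref{l:gauss} applies to $\sigma P_t$ with $z=e^{-\tau}$, and its second part applies to $u(\sigma)P_t$. Both laws have $X$-marginal $\nu_t$, so
\[
d_n(t)\to\tv{\mc N(e^{-\tau},1)-\mc N(0,1)}=2\Phi(e^{-\tau}/2)-1.
\]

\emph{Case b).} Now $m\to0$ and $mk\to\gamma^2$. Let $\lambda:=\E[Y_t|\mc F]=mX_t+w\rho_t$. By \eqref{momX} and Lemma \ref{l:rho},
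\[
\E\lambda\to\gamma^2+e^{-\tau},\qquad\Var\lambda\to0.
\]
Let $p_i$ be the $\mc F$-measurable parameters of the Bernoulli sum $Y_t$, so that
\[
\sum_ip_i^2=\lambda^2-\E[Y_t(Y_t-1)|\mc F].
\]
The model is an attractive spin system started from a deterministic state. By Harris' inequality \cite[Theorem II.2.14]{Lig}, the variables $\eta_x(t)$ have nonnegative covariances. Those with $x\in A$ have equal means, so $\E[Y_t(Y_t-1)]\geq(1-1/k)(\E\lambda)^2$. Hence
\[
\E\sum_ip_i^2\leq\Var\lambda+(\E\lambda)^2/k\to0.
\]
By Proposition \ref{p:bern} b), $\Law(X_t,Y_t)$ is at vanishing distance from $\nu_t\otimes\Poi(\gamma^2+e^{-\tau})$.

Under $u(\sigma)P_t$, given $X=\ell$, the Bernoulli sum $Y$ has mean $m\ell$ and
\[
\sum_ip_i^2=m\ell-v(\ell)\leq m\ell(m+\ell/n).
\]
As $X/k\to1$ in probability, the law of $(X,Y)$ is at vanishing distance from $\nu_t\otimes\Poi(\gamma^2)$. This proves b).

\emph{Case c).} By \eqref{momX}, $\E X_r$ is bounded for $r\leq t$, uniformly in $n$. Under $u(\sigma)P_t$, the probability that $Y>0$ is at most $m\E X_t\to0$. Since the $X$-marginals agree, $d_n(t)=\bb P(Y_t>0)+o(1)$.

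A site of $A$ is emptied at rate $1+(b-X)/n$ and filled at rate $(a+X)/n$. So, up to time $t$ and outside an event of probability $\mc O(1/n)$, these $k_0$ sites can be coupled with sites that are emptied independently at rate $1$ and never refilled. Thus $\bb P(Y_t>0)\to1-(1-e^{-t})^{k_0}$. \qed

\section{Convergence to equilibrium}

In Theorem \ref{t:gauss} and its proof, $p\in(0,1)$ is fixed, $\theta\to\infty$, and constants may depend on $p$. Given $\sigma$ and $t$, define
\[
s:=\frac{\theta t}n,\qquad\varsigma^2:=pq\,\frac{n+\theta}{n\theta},\qquad z_1:=\frac{m-p}{\varsigma}e^{-s},\qquad z_2:=\sqrt{\frac w{pq}}\,e^{-\kappa t},
\]
and
\[
\Psi_n(\sigma,t):=\tv{\mc N(z_1,1-e^{-2s})\otimes\mc N(z_2,1)-\mc N(0,1)\otimes\mc N(0,1)}.
\]
The shift $z_1$ measures the memory of the number of particles, and $z_2$ the memory of their positions.

\begin{theorem}\label{t:gauss}
If $p\in(0,1)$ is fixed and $\theta\to\infty$, then
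\[
\lim_{n\to\infty}\ \sup_{\sigma\in\Omega_n}\ \sup_{t\geq0}\ \Big|\tv{\sigma P_t-\mu}-\Psi_n(\sigma,t)\Big|=0.
\]
\end{theorem}

\subsection{The CLT for the density}
Let $\xi:=(M-p)/\varsigma$, and note that $\varsigma\to0$. By \eqref{momM},
\begin{equation}\label{momxi}
\E\xi_t=z_1,\qquad\Var\xi_t\leq\frac{1-e^{-2s}}{2pq}.
\end{equation}

\begin{lemma}\label{l:clt}
If $s\to\bar s\in[0,\infty]$ and $z_1\to\bar z_1\in\bb R$, then $\xi_t$ converges in law to $\mc N(\bar z_1,1-e^{-2\bar s})$. Under $\mu$, the variable $\xi$ converges in law to $\mc N(0,1)$.
\end{lemma}

\begin{proof}
The variable $\xi_t-z_1$ is the terminal value of the centered martingale $e^{-\theta(t-r)/n}\xi_r-z_1$, $r\in[0,t]$. Its jumps are at most $1/(n\varsigma)\leq(npq)^{-1/2}$. Since $G(p)=2pq\kappa=2\theta\varsigma^2$, its predictable quadratic variation at time $t$ equals
\[
\int_0^s2e^{-2(s-r)}\frac{G(M_{nr/\theta})}{G(p)}dr.
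\]
We have $|G'|\leq2\kappa$. So \eqref{momM} gives
\[
\E\Big|\frac{G(M_{nr/\theta})}{G(p)}-1\Big|\leq C\big(|m-p|e^{-r}+\varsigma\big).
\]
The quadratic variation is therefore within $C\varsigma(|z_1|+1)$ of $1-e^{-2s}$ in $L^1$, and the first claim follows from the martingale central limit theorem. For the second claim, let $t$ grow so fast that $s\to\infty$, $z_1\to0$ and $\tv{\nu_t-\pi}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gauss}}
Consider arbitrary sequences of initial conditions and times. Passing to a subsequence, we may assume that $s,z_1,z_2$ have limits $\bar s,\bar z_1,\bar z_2$, possibly infinite, and that $w$ either is bounded or diverges.

Suppose first that $|\bar z_1|=\infty$, $\bar z_2=\infty$ or $\bar s=0$. Then $\Psi_n\to1$, and we claim that $\tv{\sigma P_t-\mu}\to1$ as well. Letting $t\to\infty$ in \eqref{momxi} and \eqref{momZ} shows that $\xi$ and $Z/\sqrt w$ are centered with bounded variances under $\mu$. In the first two cases, the claim then follows from Chebyshev's inequality applied to $\xi$ and to $Z/\sqrt w$, respectively. In the third case $\xi_t-z_1\to0$ in probability, whereas $\xi$ is asymptotically standard normal under $\mu$.

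From now on $\bar z_1,\bar z_2$ are finite and $\bar s>0$. Let $\bar\nu:=\mc N(\bar z_1,1-e^{-2\bar s})$ and $\bar\pi:=\mc N(0,1)$. Then
\begin{equation}\label{limpsi}
\Psi_n\to\tv{\bar\nu\otimes\mc N(\bar z_2,1)-\bar\pi\otimes\mc N(0,1)}.
\end{equation}
For a signed measure $\chi$, write $\|\chi\|_+$ for the mass of its positive part. By Lemmas \ref{l:clt} and \ref{l:uni},
\begin{equation}\label{pos}
\|\nu_t-c\pi\|_+\to\|\bar\nu-c\bar\pi\|_+\qquad\text{for every }c>0.
\end{equation}

If $w$ is bounded, then $|m-p|$ stays away from $0$ for large $n$, and $|\bar z_1|<\infty$ forces $\bar s=\infty$. As $\kappa t\geq s$, we get $\bar z_2=0$ and $we^{-\kappa t}\to0$. By Theorem \ref{t:exact},
\[
\tv{\sigma P_t-\mu}=\tv{\nu_t-\pi}+o(1).
\]
By \eqref{pos} with $c=1$, this has the limit in \eqref{limpsi}.

If $w\to\infty$, take $v_*:=wpq$. The density tends to $p$ in probability under both $\sigma P_t$ and $\mu$, so Lemma \ref{l:gauss} applies to both laws. With $\phi:=\Phi'$, it gives
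\begin{align*}
\tv{\sigma P_t-\mu}&=\tv{\nu_t\otimes\mc N(\bar z_2,1)-\pi\otimes\mc N(0,1)}+o(1)\\
&=\int_{\bb R}\big\|\phi(y-\bar z_2)\nu_t-\phi(y)\pi\big\|_+\,dy+o(1).
\end{align*}
The integrand is at most $\phi(y-\bar z_2)$. By \eqref{pos} and dominated convergence, the integral has the limit in \eqref{limpsi}. \qed

\subsection{Proofs of the corollaries}\label{s:cor}
The function $X$ is $1$-Lipschitz, and $d_K(u(\sigma)P_t,\mu)=d_K(\nu_t,\pi)$. So \eqref{exact} implies
\begin{equation}\label{sand}
0\leq d_K(\sigma P_t,\mu)-d_K(\nu_t,\pi)\leq2we^{-\kappa t}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:fixed}]
For the first claim, combine \eqref{sand} with \eqref{upper} at time $t$ and in the limit $t\to\infty$.

For the second, Theorem \ref{t:exact} gives $\tv{\sigma P_{nt}-\mu}=\tv{\nu_{nt}-\pi}+o(1)$. After division by $n$, the laws $\nu_{nt}$ and $\pi$ converge weakly to $\Law(x_t(m_0))$ and $\Beta(a,b)$, by \eqref{upper} and \eqref{comm}. These limits have no atoms, by \eqref{griff}. Apply Lemma \ref{l:uni} with $c=1$.
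\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conj}]
At time $t_n$ we have $s\to\infty$. Hence, uniformly in $\sigma$,
\[
\Psi_n=2\Phi\Big(\tfrac12\sqrt{z_1^2+z_2^2}\Big)-1+o(1).
\]
Moreover,
\[
z_1^2+z_2^2=\frac{e^{-2\tau}}{pq}\big((m-p)^2+\beta_nm(1-m)\big),\qquad\beta_n:=\Big(1+\frac n\theta\Big)e^{-2sn/\theta}.
\]
We have $\beta_n\leq e^{-(2s-1)n/\theta}\leq1$ for large $n$. So $z_1^2+z_2^2$ is convex in $m$, and it is maximal at $m=0$ or $m=1$. If $\theta=o(n)$, then $\beta_n\to0$. Both total variation statements now follow from Theorem \ref{t:gauss}.

Let $\theta=o(n)$ and $m\to m_0$. Lemma \ref{l:clt} and the moment bound \eqref{momxi} give
\[
\frac{d_K(\nu_{t_n},\pi)}{n\varsigma}\to|\bar z_1|=\frac{|m_0-p|}{\sqrt{pq}}e^{-\tau},
\]
where $\varsigma\sim\sqrt{pq/\theta}$. The error in \eqref{sand} is negligible, because
\[
\frac{\sqrt\theta}{n}\,we^{-\kappa t_n}\leq\sqrt\theta\,e^{-s}e^{-t_n}\to0.\qedhere
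\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:crit}]
Write $|z_1|=A_1e^{-s}$ and $z_2=A_2e^{-s(n+\theta)/\theta}$, where $A_1:=|m-p|/\varsigma$ and $A_2:=\sqrt{w/(pq)}$. Let
\[
s_*:=\max\Big\{0,\ \log A_1,\ \frac\theta{n+\theta}\log A_2\Big\}.
\]
At $s=s_*+\tau$ with $\tau\geq0$, we have $\max\{|z_1|,z_2\}\leq e^{-\tau}$. The reverse inequality holds if $s_*>0$ and $-s_*\leq\tau\leq0$. So, if $s_*\to\infty$, Theorem \ref{t:gauss} gives cut-off at time $ns_*/\theta$.

Suppose instead that $s_*$ is bounded along a subsequence. Along it, the distance falls below $1/2$ at a bounded value of $s$. However, for each fixed $s$, the variances $1-e^{-2s}$ and $1$ differ, so $\Psi_n$ is bounded below by a positive constant depending only on $s$. Hence there is no cut-off.

It remains to identify when $s_*$ is bounded. In that case $A_1$ is bounded, so $m\to p$ and $\log A_2\sim\frac12\log n$. This forces $\theta=\mc O(n/\log n)$, and then $\theta(m-p)^2\asymp A_1^2$ is bounded. Conversely, if $\theta(m-p)^2$ and $\theta\log n/n$ are bounded, then so is $s_*$.
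\end{proof}

\appendix
\section{}

\begin{proposition}\label{p:bern}
Let $S$ be a Bernoulli sum with parameters $p_i$, mean $\lambda$ and variance $\mathsf v$. Let $U$ be uniform on $(-\frac12,\frac12)$ and independent of $S$. Then
\begin{itemize}
\item[a)] $\tv{\Law(S+U)-\mc N(\lambda,\mathsf v)}\leq C/\sqrt{\mathsf v}$, with $C$ universal;
\item[b)] $\tv{\Law(S)-\Poi(\lambda)}\leq\sum_ip_i^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Part b) is Le Cam's inequality \cite{LeC}. By \cite[Theorem 7.1]{CGS}, the law of $S$ is within $C/\sqrt{\mathsf v}$ in total variation of that of an $\mc N(\lambda,\mathsf v)$ variable rounded to the nearest integer. Adding $U$ to the latter gives the normal density averaged over unit cells. Its $L^1$ distance to the normal density is at most the $L^1$ norm of the derivative of that density, which is at most $1/\sqrt{\mathsf v}$.
\end{proof}

\begin{lemma}\label{l:uni}
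For each $n$, let $\nu^n$ be the law at some time of a finite, irreducible, continuous-time birth-and-death chain started from a point, and let $\pi^n$ be its invariant law. Suppose that, after a common increasing affine rescaling, $\nu^n$ and $\pi^n$ converge weakly to laws $\bar\nu$ and $\bar\pi$ without atoms. Then $\|\nu^n-c\pi^n\|_+\to\|\bar\nu-c\bar\pi\|_+$ for every $c>0$.
\end{lemma}

\begin{proof}
We first recall why $\nu^n/\pi^n$ is unimodal. Let $\mc Q$ be the generator, with birth rates $\alpha_j$ and death rates $\beta_j$. By reversibility, $\nu^n/\pi^n=e^{t\mc Q}h_0$, where $h_0\geq0$ is supported at one point. Unimodality is preserved by limits, so it suffices to show that $1+\varepsilon\mc Q$ preserves it when all $\varepsilon\alpha_j$ and $\varepsilon\beta_j$ are at most $1/4$.

This operator maps the increments $g_j:=h(j+1)-h(j)$ to
\[
g_j'=(1-\varepsilon\alpha_j-\varepsilon\beta_{j+1})g_j+\varepsilon\alpha_{j+1}g_{j+1}+\varepsilon\beta_jg_{j-1}.
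\]
Suppose that $g_j\geq0$ for $j<i$ and $g_j\leq0$ for $j\geq i$. Then $g_j'\geq0$ for $j<i-1$ and $g_j'\leq0$ for $j>i$. Moreover, $g_{i-1}'<0$ forces $|g_i|>|g_{i-1}|$, while $g_i'>0$ forces the opposite inequality. These cannot both happen, so unimodality is preserved.

It follows that $\|\nu^n-c\pi^n\|_+$ is the supremum of $\nu^n(I)-c\pi^n(I)$ over intervals $I$. The distribution functions converge uniformly, because the limits have no atoms. Hence
\[
\limsup_{n\to\infty}\|\nu^n-c\pi^n\|_+\leq\|\bar\nu-c\bar\pi\|_+.
\]
The matching lower bound holds because $\|\chi\|_+$ is the supremum of $\int f\,d\chi$ over continuous $f$ with values in $[0,1]$.
\end{proof}

\end{document}
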